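% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title
General solution of the normality equations in the dimension two.
\endtitle
\date
\enddate
\endtopmatter
\document

A force field $\bold F$ on a Riemannian manifold $M$ of dimension $n$ determines the Newtonian dynamical system
$$
\dot x^i=v^i,\qquad\qquad \nabla_tv^i=F^i(\bold x,\bold v).
$$
We allow $\bold F$ to be given in any open part $\Omega$ of the phase space $TM$ where $\bold v\ne0$. All objects are of class $C^\infty$. If the points of a hypersurface $S$ start with velocities normal to $S$, then at time $t$ they form a hypersurface $S_t$. This shift is normal if the velocities stay normal to $S_t$ for all small $t$.

\definition{Definition} The system is strongly normal in $\Omega$ if every vector $\bold v_0\in\Omega$ normal to a hypersurface $S$ at a point $P_0$ extends, on a part of $S$ containing $P_0$, to a field of initial velocities producing a normal shift.
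\enddefinition

By the theorem of \cite{1}, strong normality is equivalent to a system of partial differential equations for $\bold F$, the normality equations. Put $v=|\bold v|$ and $\bold N=\bold v/v$. For $n\ge3$ their general solution is known \cite{3, 4}. Locally it is
$$
\bold F=\frac{h(W)}{W_v}\,\bold N-\frac{v}{W_v}\bigl(2\langle\nabla W,\bold N\rangle\,\bold N-\nabla W\bigr),\tag1
$$
with arbitrary functions $h$ and $W(\bold x,v)$, $W_v\ne0$. We treat the remaining case $n=2$. Let $\theta$ be the polar angle of $\bold v$, let $\bold M=\partial\bold N/\partial\theta$, and write $\bold F=A\bold N+B\bold M$. The normality equations are then
$$
A_\theta+B=0,\qquad
\nabla_{\bold M}A+\nabla_{\bold N}B+\frac{AB_v-BA_v}{v}+\frac{B\,(B_\theta-A)}{v^2}=0.\tag2
$$

\proclaim{Theorem 1} Let $n=2$. Let $\Sigma$ be an embedded hypersurface in $TM\setminus0$ transversal to the circles $|\bold v|=\text{\rm const}$ of the tangent planes. Let $\bold F_0$ be any smooth force field given on $\Sigma$ for which the vector field of the Newtonian system is transversal to $\Sigma$. Then $\bold F_0$ extends to a strongly normal force field in a neighborhood of $\Sigma$. Any two such extensions coincide near $\Sigma$.
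\endproclaim

Given a strongly normal field, one can draw such a hypersurface through any point of $\Omega$. So Theorem 1 describes all smooth local solutions of \thetag2, with no genericity assumption. They are parametrized by two arbitrary functions of three variables. The theorem is proved below also for Finsler metrics and generalized Legendre transformations. The second theorem gives the analog of \thetag1.

\proclaim{Theorem 2} Let $n=2$, let $\bold F$ be strongly normal, and put $K=A+A_{\theta\theta}$.
\roster
\item"(a)" The field $\bold F$ is locally of the form \thetag1 if and only if $K_\theta\equiv0$. Every field \thetag1 is strongly normal.
\item"(b)" Near a point where $KK_\theta\ne0$, the trajectories are the solutions of $\dot{\bold x}=\nabla U/|\nabla U|^2$ with constant parameters $r,s$. Here the function $U(\bold x,r,s)$ satisfies
$$
U_s\,E_r+(s-U_r)\,E_s=0,\qquad E=|\nabla U|^2,\tag3
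$$
and $U_s$, $\nabla U$, $\partial(U_{x^1},U_{x^2})/\partial(r,s)$ do not vanish. Conversely, every such $U$ locally defines a strongly normal system.
\endroster
The regions where {\rm(a)} or {\rm(b)} applies cover an open dense part of $\Omega$.
\endproclaim

The third theorem shows that under global hypotheses formula \thetag1 is again the general solution.

\proclaim{Theorem 3} Let $M$ be a closed connected surface of negative Euler characteristic. Let $\bold F$ be smooth on all of $TM$ and real analytic on each tangent plane. Then $\bold F$ is strongly normal if and only if it is locally of the form \thetag1.
\endproclaim

The theory began in \cite{2} with the Euclidean plane, but this dimension has remained the least understood. The thesis \cite{5} reduces \thetag2 to one scalar equation and constructs particular solutions, among them one not of the form \thetag1. Spatially homogeneous solutions are found in quadratures (see \cite{6}). In \cite{7} the normality equations are extended to non-metric geometry, and it is noted that the two-dimensional equation has no explicit solution in general. To our knowledge no description of all its smooth solutions has been given.

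For analytic data Theorem 1 is a case of the Cauchy--Kovalevskaya theorem. The smooth case is different. The characteristic cone of \thetag2 is a pair of hyperplanes, and on their intersection the symbol has a Jordan block, so the system is neither strictly nor symmetric hyperbolic. We introduce a potential for which the linearized equation becomes a diagonal pair of transport equations, and then apply the Nash--Moser theorem in the manner of Hamilton \cite{8}. The proof of Theorem 2(b) adapts the classical normal form of Engel distributions. The proof of Theorem 3 uses the Fourier analysis of \cite{10} and the idea of Kolokol'tsov \cite{11} that a top Fourier coefficient is a holomorphic section. Theorem 1 is local in the phase space and is not a closed formula. We do not know whether Theorem 3 holds for the sphere and the torus.

\head 1. Invariant form of the normality equations.\endhead

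From now on $n=2$, and $\pi\colon\Omega\to M$ is the projection. By a {\it geometry\/} we mean a fiber preserving local diffeomorphism $\bold v\mapsto\xi$ from $\Omega$ to $T^*M$ such that $\xi_iv^i=1$. A velocity is normal to a curve if $\xi$ annihilates the tangent of the curve. For a Riemannian metric $\xi_i=v_i/v^2$. For a Finsler metric, or for a generalized Legendre transformation $\bold v\mapsto\bold p$ as in \cite{7}, we take $\xi=\bold p/(p_iv^i)$ wherever this is a local diffeomorphism. We use $(x,\xi)$ as local coordinates in $\Omega$, so that $v^i=v^i(x,\xi)$.

A Newtonian system is a vector field $X$ on $\Omega$ with $\pi_*X=\bold v$. Put
$$
\alpha=\xi_i\,dx^i,\qquad\beta=L_X\alpha=\iota_Xd\alpha,\qquad D=\ker\alpha\cap\ker\beta .
$$
The two expressions for $\beta$ agree because $\alpha(X)=1$. For a vertical vector $w=w_i\,\partial/\partial\xi_i$ and any vector $w'$ we have
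$$
d\alpha(w,w')=w_i\,(\pi_*w')^i,\qquad \beta(w)=-w_iv^i.\tag4
$$
Hence $D$ is a field of planes and $X\notin D$. The vertical vectors of $D$ form the line $\ell=\{w: w_iv^i=0\}$. It does not depend on $X$, and in the Riemannian case it is tangent to the circles $v=\text{const}$. If $w'\in D\setminus\ell$, then $\pi_*w'$ is a nonzero vector of $\ker\xi$, so it is independent of $\bold v$. By \thetag4 the form $d\alpha$ is therefore nonzero on $D$.

\proclaim{Lemma 1} The system is strongly normal if and only if its flow preserves $D$.
\endproclaim

\demo{Proof} A curve $S$ with normal initial velocities is a curve $c$ in $\Omega$ with $\alpha(c')=0$ and $\pi_*c'\ne0$. If $\varphi_t$ is the flow of $X$, the shift is normal when $(\varphi_t^*\alpha)(c')=0$. Differentiating in $t$, we get the necessary conditions $\beta(c')=0$ and $(L_X\beta)(c')=0$.

Write $S$ as $x^2=y(x^1)$, so that $\xi=\nu\,(dx^2-y'dx^1)$. Since $\beta(\xi_i\,\partial/\partial\xi_i)=-1$, the condition $\beta(c')=0$ is a first order ordinary differential equation for $\nu$, solved for $\nu'$. So for given $S$ and $\bold v_0$ there is exactly one curve $c$ tangent to $D$. A change of $y''$ at the initial point changes $c'$ by a nonzero vector of $\ell$, hence the vectors $c'$ span $D$.

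Thus strong normality implies that $L_X\beta$ vanishes on $D$. As $L_X\alpha=\beta$ also vanishes on $D$, the flow preserves $D$. Conversely, if it does, the curve $c$ stays tangent to $D\subset\ker\alpha$, and the shift is normal.\qed
\enddemo

In the Riemannian case let $e_1=\nabla_{\bold N}$ and $e_2=\nabla_{\bold M}$ be the horizontal lifts of $\bold N$ and $\bold M$. Let $\omega^1,\omega^2,\omega^3,dv$ be the coframe dual to $e_1,e_2,\partial_\theta,\partial_v$. Then $d\omega^1=\omega^3\wedge\omega^2$, $d\omega^2=\omega^1\wedge\omega^3$, and $\alpha=\omega^1/v$. With $b=B/v$ we have $X=ve_1+b\,\partial_\theta+A\,\partial_v$ and
$$
L_X\omega^1=dv+b\,\omega^2,\qquad
L_X^2\omega^1=dA+(Xb)\,\omega^2+B\,\omega^3-b^2\omega^1 .
$$
So $D$ is spanned by $\partial_\theta$ and $e_2-b\,\partial_v$. The vanishing of $L_X^2\omega^1$ on these two vectors is exactly the system \thetag2.

In sections 2 and 3 we prove Theorem 1 in the following form, for any geometry.

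\proclaim{Theorem $1'$} Let $\Sigma\subset\Omega$ be an embedded hypersurface transversal to $\ell$. Let $X_0$ be a vector field along $\Sigma$, transversal to $\Sigma$, with $\pi_*X_0=\bold v$. Then $X_0$ extends to a strongly normal Newtonian field $X$ near $\Sigma$, and the germ of $X$ along $\Sigma$ is unique.
\endproclaim

\head 2. The potential.\endhead

We work near a point $o\in\Sigma$. The field $X_0$ determines the planes $D_0=\ker\alpha\cap\ker\iota_{X_0}d\alpha$ at the points of $\Sigma$. They contain $\ell$, so they are transversal to $\Sigma$. Choose coordinates $q,r,s$ on $\Sigma$ such that $\partial_q$ spans $D_0\cap T\Sigma$. Then $\partial_q\notin\ell$, hence $\pi_*\partial_q\ne0$. Since $X_0\notin D_0$, after interchanging $r$ and $s$ if necessary we have
$$
D_0=\langle\,\partial_q,\ T+fX_0\,\rangle,\qquad T=\partial_r+g\,\partial_s,\qquad f\ne0,
$$
where $f$ and $g$ are functions of $q,r,s$.

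The restriction of $\alpha$ to $\Sigma$ has the form $-\mu\,dr-\nu\,ds$, and $\alpha(T+fX_0)=0$ gives $\mu+g\nu=f$. Since $d\alpha(X_0,\partial_q)=0$ and $d\alpha$ is nonzero on $D_0$, we get
$$
0\ne d\alpha(\partial_q,T)=-\mu_q-g\,\nu_q=-(f_q-g_q\,\nu).\tag5
$$

The map $j=(\pi,r,s)$ embeds $\Sigma$ as a hypersurface $\Sigma'$ of $M\times\Bbb R^2$. We look for a function $U(x,r,s)$ with the Cauchy data
$$
U=0,\qquad dU=\xi_i\,dx^i+\mu\,dr+\nu\,ds\qquad\text{on }\Sigma'.\tag6
$$
These data are consistent, because the pullback of the last covector by $j$ is zero. By \thetag5 and the implicit function theorem, the equation
$$
U_r+g(Q,r,s)\,U_s=f(Q,r,s)\tag7
$$
defines $Q$ as a smooth function of $r,s,U_r,U_s$, with $Q=q$ on $\Sigma'$. On $M\times\Bbb R^2$ the functions $f,g$ and their derivatives are always evaluated at $(Q,r,s)$. The quantity $\kappa=f_q-g_qU_s$ is nonzero.

Let $H(x,\xi)$ be a local first integral of the line field $\ell$ with $\partial H/\partial\xi\ne0$. Then $\partial H/\partial\xi_i=\rho\,v^i$ with $\rho\ne0$. In the Riemannian case one can take $H=|\xi|^2$. Substituting $\xi=d_xU$, we define
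$$
E=H(x,d_xU),\qquad Y=\frac{\partial}{\partial r}+g\,\frac{\partial}{\partial s},\qquad
Z=v^i\,\frac{\partial}{\partial x^i},\qquad G=\rho\,Z .
$$
The equation for the potential is
$$
\Cal R(U)=YE=0.\tag8
$$
Differentiation of \thetag7 in $x^i$ gives $Y(U_{x^i})=\kappa\,Q_{x^i}$. Therefore
$$
\Cal R(U)=\kappa\,\rho\,ZQ.\tag9
$$

\proclaim{Lemma 2} If $U$ solves \thetag6 and \thetag8 near $j(o)$, then $\Phi(x,r,s)=(x,d_xU)$ is a local diffeomorphism into $\Omega$, and $X=\Phi_*Z$ is a strongly normal extension of $X_0$. Every strongly normal extension of $X_0$ near $o$ is obtained in this way.
\endproclaim

\demo{Proof} Let $U$ be a solution. Consider on $M\times\Bbb R^2$ the field of planes
$$
\Delta:\qquad dU-f\,dr=0,\qquad ds-g\,dr=0 .
$$
We have $ZU=1$ and $Zr=Zs=0$, and $ZQ=0$ by \thetag9. So the flow of $Z$ preserves $\Delta$. By \thetag7,
$$
\Phi^*\alpha=dU-U_r\,dr-U_s\,ds=(dU-f\,dr)-U_s\,(ds-g\,dr).
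$$
Hence $\Phi^*\alpha$ vanishes on $\Delta$, and so does $L_Z\Phi^*\alpha=\iota_Z\Phi^*d\alpha$.

By \thetag6 the map $\Phi\circ j$ is the identity of $\Sigma$. On $\Sigma$ write $\Phi_*Z=X_0+w$, where $w$ is vertical. The vectors $j_*\partial_q$ and $j_*T+fZ$ lie in $\Delta$, so
$$
d\alpha(X_0+w,\partial_q)=0,\qquad d\alpha(X_0+w,T)=0 .
$$
The same equalities hold without $w$, by the definition of $D_0$. By \thetag4 the covector $w_i$ then annihilates $\pi_*\partial_q$ and $\pi_*T$. These vectors are independent, since $\pi_*\partial_q\ne0$, $\alpha(\partial_q)=0$ and $\alpha(T)=-f\ne0$. Thus $w=0$.

It follows that $\Phi$ is a local diffeomorphism and that $X=\Phi_*Z$ is a Newtonian field extending $X_0$. The forms $\alpha$ and $\iota_Xd\alpha$ vanish on $\Phi_*\Delta$. So $D=\Phi_*\Delta$ is invariant, and Lemma 1 applies.

Conversely, let $X$ be a strongly normal extension. Extend $q,r,s$ as first integrals of $X$, and define $u$ by $Xu=1$, $u|_\Sigma=0$. By Lemma 1 the planes $D$ are given by $du=f\,dr$, $ds=g\,dr$. As $\alpha$ vanishes on $D$ and $\alpha(X)=1$, there is a function $\tilde\nu$ such that
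$$
\xi_i\,dx^i=(du-f\,dr)-\tilde\nu\,(ds-g\,dr).
$$
Restriction to $\Sigma$ shows that $\tilde\nu=\nu$ there. The vectors $\pi_*X$ and $\pi_*\partial_q$ are independent, so $x^1,x^2,r,s$ are coordinates near $o$. Write $u=U(x,r,s)$ and $q=Q(x,r,s)$. The last equality says that $\xi=d_xU$, that $\tilde\nu=U_s$, and that \thetag7 holds. It also gives \thetag6. In these coordinates $X=Z$, so $ZQ=0$, which is \thetag8.\qed
\enddemo

The next property holds for every function $U$ whose 1-jet is close to the data, whether or not it is a solution.

\proclaim{Lemma 3} Put $a=g_qE_s/\kappa$. The linearized equation $\Cal R'(U)\phi=p$ is equivalent to the system
$$
G\phi=\psi-a\,\phi,\qquad Y\psi=(Ya)\,\phi+p .\tag10
$$
\endproclaim

\demo{Proof} Let $\delta U=\phi$. Then $\delta E=G\phi$, and \thetag7 gives $\kappa\,\delta Q=Y\phi$. Hence
$$
\Cal R'(U)\phi=Y(G\phi)+g_qE_s\,\delta Q=Y(G\phi)+a\,Y\phi=Y(G\phi+a\phi)-(Ya)\,\phi .
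$$
It remains to put $\psi=G\phi+a\phi$.\qed
\enddemo

\head 3. Solution of the Cauchy problem.\endhead

Choose coordinates $(\tau,y)\in\Bbb R\times\Bbb R^3$ centered at $j(o)$ in which $\Sigma'=\{\tau=0\}$. On $\Sigma'$ the covector $dU$ is a nonzero multiple of $d\tau$, while $YU=f\ne0$ and $GU=\rho\ne0$. So $Y\tau\ne0$ and $G\tau\ne0$.

The operator $\Cal R$ is linear in the second derivatives of $U$, and the coefficient of $U_{\tau\tau}$ is $(Y\tau)(G\tau)$. Hence \thetag6 and \thetag8 determine the Taylor series of $U$ in $\tau$ uniquely. By Borel's lemma there is a smooth function $U_0$ satisfying \thetag6 such that $\Cal R(U_0)$ is flat on $\tau=0$, that is, vanishes there with all derivatives.

The fields $Z_1=G/G\tau$ and $Z_2=Y/Y\tau$ depend on the 1-jet of $U$ and have $\tau$-component $1$. Fix a small convex neighborhood $\Cal O$ of the 1-jet of $U_0$ at the origin, and a number $\Lambda$ exceeding the lengths of their $y$-components on $\Cal O$. Put
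$$
\Pi=\{\,0\le\tau\le\tau_0,\ \ |y|\le\Lambda\,(2\tau_0-\tau)\,\},
$$
with $\tau_0$ so small that the 1-jets of $U_0$ on $\Pi$ lie in $\Cal O$. When $\tau$ decreases, the integral curves of $Z_1$ and $Z_2$ stay in $\Pi$ until they reach $\tau=0$.

Let $\Cal F$ be the space of smooth functions on $\Pi$ that are flat on $\tau=0$. Denote by $\|\cdot\|_k$ the $C^k$ norm on $\Pi$, and by $\|\cdot\|_{k,\lambda}$ the $C^k$ norm on $\Pi\cap\{\tau\le\lambda\}$. Functions of $\Cal F$ extend by zero to $\tau<0$. So the interpolation inequalities
$$
\|\phi\|_{i,\lambda}\le c_k\,\|\phi\|_{0,\lambda}^{1-i/k}\,\|\phi\|_{k,\lambda}^{i/k},\qquad 0\le i\le k,\tag11
$$
hold on $\Cal F$ with constants independent of $\lambda$.

\proclaim{Lemma 4} There is $\varepsilon>0$ such that for $\phi_0\in\Cal F$ with $\|\phi_0\|_4<\varepsilon$ the operator $\Cal R'(U_0+\phi_0)$ is a bijection of $\Cal F$. The solution of $\Cal R'(U_0+\phi_0)\phi=p$ satisfies
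$$
\|\phi\|_{0,\lambda}\le c\,\|p\|_{0,\lambda},\qquad
\|\phi\|_k\le c_k\bigl(\|p\|_k+\|\phi_0\|_{k+3}\,\|p\|_1\bigr)\quad(k\ge1).\tag12
$$
\endproclaim

\demo{Proof} Take $\varepsilon$ so small that the 1-jets of $U=U_0+\phi_0$ lie in $\Cal O$. For $w=(\phi,\psi)$ the system \thetag{10} reads
$$
Z_jw^j=(Cw)^j+m^jp,\qquad j=1,2,
$$
where $m^1=0$ and $m^2=1/Y\tau$. The matrix $C$, the factors $m^j$ and the coefficients of $Z_j$ are smooth functions of the 3-jet of $U$. Let $\Gamma_k$ be the sum of their $C^k$ norms. Then $\Gamma_1$ is bounded, and $\Gamma_k\le c_k(1+\|\phi_0\|_{k+3})$ by the standard estimate for composite functions.

Let $\partial^I$ be any derivative in $\tau$ and $y$ of order at most $k$. Then
$$
Z_j\,\partial^Iw^j=\partial^I\bigl((Cw)^j+m^jp\bigr)-[\partial^I,Z_j]\,w^j,
$$
and $\partial^Iw=0$ on $\tau=0$. We estimate the right side by the Leibniz rule and interpolation, and integrate along the curves of $Z_j$. This gives
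$$
\|w\|_{k,\lambda}\le c_k\int_0^\lambda\Bigl(\|w\|_{k,\tau}+\|p\|_{k,\tau}+\Gamma_k\bigl(\|w\|_{1,\tau}+\|p\|_{0,\tau}\bigr)\Bigr)\,d\tau .
$$
For $k=0$ and $k=1$ the term with $\Gamma_k$ can be omitted. Gronwall's inequality, applied first for $k=0,1$ and then for general $k$, yields \thetag{12}. In particular the solution is unique.

For existence put $w_0=0$ and obtain $w_{l+1}$ by integrating $Z_jw_{l+1}^j=(Cw_l)^j+m^jp$ from $\tau=0$. Each $w_l$ is smooth and flat on $\tau=0$. The same computation gives
$$
\|w_{l+1}-w_l\|_{k,\lambda}\le c_k'\int_0^\lambda\|w_l-w_{l-1}\|_{k,\tau}\,d\tau ,
$$
with $c_k'$ depending on $\phi_0$ but not on $l$. So the sequence converges in every $C^k$ norm.\qed
\enddemo

We use the following theorem (\cite{8}, Theorems II.3.1.1 and III.1.1.1). Let $\Cal P$ be a smooth tame map from an open set of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that all derivatives $\Cal P'(\phi_0)$ are invertible, and that the map $(\phi_0,p)\mapsto\Cal P'(\phi_0)^{-1}p$ is continuous and tame. Then $\Cal P$ is locally invertible.

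The space $\Cal F$ is tame, being a tame direct summand of the space of smooth functions on a 4-torus (\cite{8}, section II.1.3). Indeed, $\Pi$ is diffeomorphic to the product of a segment and a ball, and Seeley's extension operator \cite{9} is bounded in all $C^k$ norms at once. To embed $\Cal F$, extend a function by this operator across the side and the top of $\Pi$, extend it by zero to $\tau<0$, and cut it off. To get a left inverse, subtract from a function the Seeley extension of its restriction to $\tau\le0$, and restrict the difference to $\Pi$.

\demo{Proof of Theorem $1'$} {\it Existence.} The nonlinear differential operator $\Cal P(\phi)=\Cal R(U_0+\phi)$ is smooth and tame (\cite{8}, section II.2.2). It maps the set $\|\phi\|_4<\varepsilon$ of $\Cal F$ into $\Cal F$. By Lemma 4 its derivatives have a tame family of inverses. This family is continuous, by \thetag{12} and the identity
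$$
L_1^{-1}p_1-L^{-1}p=L_1^{-1}\bigl(p_1-p+(L-L_1)L^{-1}p\bigr)
$$
for any two of these derivatives $L$ and $L_1$. So the image of $\Cal P$ contains a neighborhood of $p_0=\Cal R(U_0)$ in $\Cal F$.

Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $p_0$ is flat, $\zeta(\tau/\delta)\,p_0$ tends to $p_0$ in $\Cal F$ as $\delta\to0$. For small $\delta$ there is therefore $\phi\in\Cal F$ with $\Cal R(U_0+\phi)=\zeta(\tau/\delta)\,p_0$, and the right side is zero for $\tau\le\delta$. The same argument applies on the side $\tau\le0$. The two corrections are flat on $\tau=0$, so they join smoothly. This solves \thetag6 and \thetag8 near $j(o)$.

{\it Uniqueness.} Let $U_0$ and $U_0+\phi$ be two solutions. They have the same Taylor series in $\tau$, so $\phi\in\Cal F$. Take $\Pi$ so small that the 1-jets of both lie in $\Cal O$. By Taylor's formula, $p=\Cal R'(U_0)\phi$ satisfies $\|p\|_{0,\lambda}\le c\,\|\phi\|_{2,\lambda}^2$. Now \thetag{12}, and \thetag{11} with $i=2$, $k=8$, give
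$$
\|\phi\|_{0,\lambda}\le c'\,\|\phi\|_{2,\lambda}^2\le c''\,\|\phi\|_{0,\lambda}^{3/2},
$$
with $c''$ independent of $\lambda$. As $\|\phi\|_{0,\lambda}\to0$ when $\lambda\to0$, we get $\|\phi\|_{0,\lambda}=0$ for small $\lambda$. The side $\tau\le0$ is treated in the same way.

By Lemma 2 the extension $X$ exists near each point of $\Sigma$, and its germ at that point is unique. Cover $\Sigma$ by a locally finite family of open sets $O_i$ with an extension $X_i$ defined near the closure $\overline O_i$. Consider the points of $\bigcup O_i$ at which all those $X_i$ for which $\overline O_i$ contains the point have the same germ. They form a neighborhood of $\Sigma$, and on it the $X_i$ define one field.\qed
\enddemo

\head 4. Two types of solutions.\endhead

We return to the Riemannian case and to the frame of section 1.

\demo{Proof of Theorem 2} Here $b=-A_\theta/v$ and $[\partial_\theta,e_2-b\,\partial_v]=-(e_1+b_\theta\,\partial_v)$. So $D'=D+[D,D]$ is the kernel of
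$$
\vartheta=dv+b\,\omega^2-b_\theta\,\omega^1 .
$$
The flow preserves $D'$, since it preserves $D$. From $L_{\partial_\theta}\omega^1=\omega^2$ and $L_{\partial_\theta}\omega^2=-\omega^1$ we obtain
$$
\vartheta(X)=K,\qquad \iota_{\partial_\theta}d\vartheta=-(b+b_{\theta\theta})\,\omega^1=K_\theta\,\alpha.\tag13
$$

(a) Let $K_\theta\equiv0$. Then $\partial_\theta$ lies in the kernel of $d\vartheta|_{D'}$. This kernel is preserved by the flow, so it also contains $[\partial_\theta,X]$, whose $e_2$-component is $v\ne0$. A skew form on a three-dimensional space with two independent null vectors is zero. Hence $D'$ is integrable, and $\vartheta=dW/W_v$ with $W_\theta=0$. The flow permutes the leaves of $D'$, so $XW=h(W)$. Thus
$$
B=\frac{v\,e_2W}{W_v},\qquad A=\frac{h(W)-v\,e_1W}{W_v},
$$
which is \thetag1.

Conversely, for a field \thetag1 we have $K=h(W)/W_v$, which does not depend on $\theta$. Moreover $D=\ker\omega^1\cap\ker dW$ and $XW=h(W)$. So $L_X\omega^1$ and $L_XdW$ vanish on $D$, and the field is strongly normal by Lemma 1.

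(b) Let $KK_\theta\ne0$ and put $\gamma=\vartheta/K$. Then $\gamma(X)=1$, and $L_X\gamma$ is a multiple of $\gamma$ that vanishes on $X$. Hence $\iota_Xd\gamma=L_X\gamma=0$. By \thetag{13},
$$
\iota_{\partial_\theta}d\gamma=(K_\theta/K)\,(\alpha-\gamma)\ne0.\tag14
$$
So the closed form $d\gamma$ has rank two. By Darboux's theorem $\gamma=du-s\,dr$, where $Xr=Xs=0$. Replacing $(r,s)$ by $(s,-r)$ and changing $u$ if necessary, we can assume $r_\theta\ne0$. Put $Q=s_\theta/r_\theta$. Then \thetag{14} becomes
$$
\xi_i\,dx^i=du-s\,dr-c\,(ds-Q\,dr),\qquad c\ne0.\tag15
$$

A vertical vector annihilated by $dr$ and $ds$ is annihilated by $\gamma$, by \thetag{15}. It is then a multiple of $\partial_\theta$, hence zero. So $x^1,x^2,r,s$ are coordinates, and we write $u=U(x,r,s)$. Now \thetag{15} gives $\xi=d_xU$, $U_s=c\ne0$ and $U_r+QU_s=s$. The required Jacobian is nonzero because $(x,\xi)$ are coordinates too. The field $\partial_\theta$ is proportional to $\partial_r+Q\,\partial_s$ and annihilates $E=v^{-2}$. This is \thetag3. Finally $\bold v=\nabla U/E$, and $r,s$ are constant on the trajectories.

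Conversely, \thetag3 is equation \thetag8 with $f=s$, $g=q$ and $\kappa=-U_s$. The map $\Phi$ is a local diffeomorphism by hypothesis. As in the proof of Lemma 2, $\Phi_*\Delta$ is invariant under $\Phi_*Z$ and equals $D$. So the system is strongly normal.

Where $K_\theta\ne0$, the zeros of $K$ form a hypersurface. Therefore the interior of $\{K_\theta=0\}$ and the set $\{KK_\theta\ne0\}$ have a dense union.\qed
\enddemo

Case (b) is the typical one. For example, let $M=\Bbb R^2$ and $\Sigma=\{\theta=0\}$. In Theorem 1 one can prescribe any functions $A$ and $B\ne0$ of $x^1,x^2,v$ on $\Sigma$. The second equation \thetag2 expresses $K=A-B_\theta$ through their first derivatives. Differentiating it in $\theta$, we find on $\Sigma$
$$
K_\theta=-\frac{v^4}{B^2}\,\frac{\partial^2B}{(\partial x^1)^2}+\ldots,
$$
where the omitted terms depend on the 2-jet of the data but not on this derivative. So for generic data the solution is not of the form \thetag1.

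\head 5. Closed surfaces.\endhead

\demo{Proof of Theorem 3} By Theorem 2(a) it suffices to show that strong normality implies $K_\theta\equiv0$. Passing to a double cover, we assume $M$ oriented. Eliminating $B$ from \thetag2, we get
$$
\Cal N(A)=e_2A-e_1A_\theta+\frac{A_\theta A_v-AA_{\theta v}}{v}+\frac{A_\theta\,(A+A_{\theta\theta})}{v^2}=0 .
$$
We say that $\phi$ has mode $m$ if $\phi_\theta=im\phi$. The operators $\eta_\pm=(e_1\mp ie_2)/2$ of \cite{10} change the mode by $\pm1$. For a function of mode $m$,
$$
e_2\phi-e_1\phi_\theta=i(1-m)\,\eta_+\phi-i(1+m)\,\eta_-\phi.\tag16
$$
Let $\widehat A$ be the sum of the components of $A$ of modes $0$ and $\pm1$. Then $\Cal N(\widehat A)$ contains only the modes $0,\pm1$. For the linear terms this follows from \thetag{16}. In $\widehat A_\theta\widehat A_v-\widehat A\widehat A_{\theta v}$ the modes $\pm2$ cancel, and $\widehat A+\widehat A_{\theta\theta}$ has mode $0$. Consequently
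$$
\Cal N(A)-\Cal N(\widehat A)\quad\text{has no modes $m$ with }|m|\ge2.\tag17
$$

Since $\bold F$ is smooth at $\bold v=0$, the function $A$ has a Taylor series $\sum v^kA_k(\bold x,\theta)$. In an orthonormal frame of $M$ the complex component of $\bold F$ is $(A-iA_\theta)\,e^{i\theta}$. Its coefficient at $v^k$ is a homogeneous polynomial of degree $k$ in $\cos\theta$ and $\sin\theta$. The mode $m$ of $A_k$ enters the mode $m+1$ of this polynomial with the factor $1+m$. Taking $m\ge0$ and using that $A$ is real, we see that $A_k$ contains only modes with $|m|\le k-1$ and $m\equiv k-1\pmod 2$. In particular $A_0=0$, the coefficient $A_1$ is a function on $M$, and $A_2$ has only the modes $\pm1$.

Suppose that the Taylor series of $A-\widehat A$ is not identically zero on $M$. Then
$$
A-\widehat A=v^kP+v^{k+1}P'+\ldots,\qquad k\ge3,\qquad P\not\equiv0 .
$$
The terms of $\Cal N(A)-\Cal N(\widehat A)$ quadratic in $A-\widehat A$ have order $v^{2k-2}$, and $2k-2>k$. The coefficient at $v^{k-1}$ is $(2-k)\,A_1P_\theta$. It has only modes $|m|\ge2$, so \thetag{17} gives $A_1P_\theta=0$. The coefficient at $v^k$ is
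$$
e_2P-e_1P_\theta+(1-k)\,A_1P'_\theta+\Cal B(A_2,P),\tag18
$$
where $\Cal B$ is a combination, with constant coefficients, of products of $\theta$-derivatives of $A_2$ and $P$.

Let $m\ge2$ be the highest mode for which the component $P_m$ of $P$ is not identically zero. At the points where $P_m\ne0$ we have $A_1=0$. There the vanishing of the mode $m+1$ in \thetag{18} gives
$$
i(1-m)\,\eta_+P_m+c\,A_{2,1}P_m=0,\tag19
$$
where $c$ is a constant and $A_{2,1}$ is the component of $A_2$ of mode $1$. By continuity \thetag{19} holds on the support of $P_m$, and outside the support it is trivial. So it holds everywhere.

In an isothermal coordinate $z$, with the metric $e^{2\sigma}|dz|^2$, write $P_m=\psi\,e^{im\theta}$. Then
$$
\eta_+P_m=e^{-\sigma}\,(\psi_z-m\,\sigma_z\psi)\,e^{i(m+1)\theta}.
$$
The expression $\bar\psi\,e^{-m\sigma}\,(\partial/\partial z)^m$ does not depend on the choice of $z$. It is a section of the $m$-th power of the holomorphic tangent bundle, and it is not identically zero. By \thetag{19} its local coefficient $\varpi$ satisfies an equation $\varpi_{\bar z}=\varkappa\,\varpi$ with smooth $\varkappa$. Solving $\omega_{\bar z}=\varkappa$ locally, we see that $e^{-\omega}\varpi$ is holomorphic. As $M$ is connected, the zeros of the section are isolated and have positive indices. The sum of these indices is the degree $m\,\chi(M)$ of the bundle, which is negative. This is a contradiction.

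So $A-\widehat A$ has zero Taylor series in $v$. The same is then true of $K_\theta=(\partial_\theta+\partial_\theta^3)(A-\widehat A)$. For fixed $\bold x$ and $\theta$ the function $K_\theta$ is analytic in $v$ on the whole real line. Hence $K_\theta\equiv0$.\qed
\enddemo

\Refs
\ref\no1\by Sharipov R.A.\paper Dynamical systems accepting the normal shift\jour arXiv:solv-int/9404002\yr1994\endref
\ref\no2\by Boldin A.Yu., Sharipov R.A.\paper Dynamical systems accepting the normal shift\jour arXiv:chao-dyn/9403003\yr1994\endref
\ref\no3\by Sharipov R.A.\paper Newtonian normal shift in multidimensional Riemannian geometry\jour arXiv:math/0006125\yr2000\endref
\ref\no4\by Sharipov R.A.\paper Dynamical systems admitting the normal shift\paperinfo thesis\jour arXiv:math/0002202\yr2000\endref
\ref\no5\by Boldin A.Yu.\paper Two-dimensional dynamical systems admitting the normal shift\paperinfo thesis\jour arXiv:math/0011134\yr2000\endref
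\ref\no6\by Sharipov R.A.\paper On the solutions of weak normality equations in multidimensional case\jour arXiv:math/0012110\yr2000\endref
\ref\no7\by Sharipov R.A.\paper On the concept of normal shift in non-metric geometry\jour arXiv:math/0208029\yr2002\endref
\ref\no8\by Hamilton R.S.\paper The inverse function theorem of Nash and Moser\jour Bull. Amer. Math. Soc. (N.S.)\vol7\yr1982\pages65--222\endref
\ref\no9\by Seeley R.T.\paper Extension of $C^\infty$ functions defined in a half space\jour Proc. Amer. Math. Soc.\vol15\yr1964\pages625--626\endref
\ref\no10\by Guillemin V., Kazhdan D.\paper Some inverse spectral results for negatively curved 2-manifolds\jour Topology\vol19\yr1980\pages301--312\endref
\ref\no11\by Kolokol'tsov V.N.\paper Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities\jour Math. USSR-Izv.\vol21\yr1983\pages291--306\endref
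\endRefs
\enddocument
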